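# The Price of Decentralization in Bits: A Tree-Packing Law for Detection over Directed Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the error probability of decentralized detection depends on the number of bits that each link may carry. Every node of a strongly connected directed network observes $t$ independent informative samples. The nodes may run any interactive, randomized protocol, subject to a total bit budget on each link. The budgets enter the answer through a single number $\kappa$, which counts the spanning trees, directed toward arbitrary roots, that can be packed into them. Let $\Delta=2^{-\kappa}\sqrt t$. When no link has a negligible budget, the ratio of the best decentralized error probability to the centralized one is $e^{\Theta(\Delta^2)}$ in the Bayes setting and $e^{\Theta(\Delta)}$ in the Neyman–Pearson setting, up to bounded factors. Hence the price of decentralization is bounded if and only if $\kappa\ge\frac12\log_2t-O(1)$. With fixed budgets, the error exponent falls short of the Chernoff information by $\Theta(4^{-\kappa})$. The converse is stronger than the cut-set bound. It is matched by a protocol in which different nodes add different digits of the log-likelihood ratio. Broadcast links, undirected links and multiple hypotheses are also treated.

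## I. Introduction

In decentralized detection, the nodes of a network try to identify the hypothesis that governs their observations. Each node sees only its own samples and the messages of its neighbors. The benchmark is a centralized detector that sees every sample. The ratio between the two error probabilities is the *price of decentralization*.

This price is well understood when messages are real numbers. Huang and Wang [1] modified the social learning rule of Lalitha *et al.* [2] and showed that its price is bounded as the number of samples grows. Carpentiero *et al.* [3] recently found the smallest limiting Bayes price that any rule can have. It is a constant caused by propagation delay.

Neither result charges for communication, and [1] closes by asking what happens when communication has a cost. How many bits does each link need for the price to stay bounded? How fast does the price grow with fewer bits? Which property of the network governs the answer, once nodes may interact freely and use all of its cycles?

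### A. Contribution

We answer these questions for every strongly connected directed network in which each node is informative. Let link $e$ carry $B_e$ bits in total, and define
$$
\kappa=\min\ \frac{1}{p-1}\sum_{a=1}^p\big(\text{total budget of the links leaving }V_a\big),
$$
where the minimum is over all $p\ge2$ and all disjoint nonempty sets of nodes $V_1,\dots,V_p$. With $t$ samples per node, Theorems 1 and 2 show that, up to additive constants,
$$
\log(\text{Bayes price})\asymp t\,4^{-\kappa},\qquad
\log(\text{Neyman–Pearson price})\asymp\sqrt t\,2^{-\kappa}.
$$
The lower bounds hold for all budgets and all protocols, with any number of rounds and unlimited common randomness. The upper bounds need each link to have at least a constant times $\log(2+\kappa)$ bits.

The law covers the whole range from a fixed number of bits to $\frac12\log_2t$ bits, where the price becomes bounded. In particular, it gives the exact region of link budgets that make a constant price possible.

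Two natural guesses for $\kappa$ are wrong in general. The cut-set bound, which corresponds to $p=2$, is too optimistic. The minimum cut to a fusion center is too pessimistic. Our protocol has several roots, and each of them adds one block of binary digits of the log-likelihood ratio.

The main step is the converse. A protocol partitions the observations into product sets. We show that a product set that meets the decision boundary in many places must have an exponentially large likelihood on each side of it. This holds for arbitrary measurable sets, so no threshold structure is imposed on the nodes.

### B. Related Work

Exact error asymptotics for social learning with real-valued messages appear in [3], [4]. Quantized learning rules are studied in [5], [6], with guarantees on the convergence of beliefs for particular algorithms.

Testing with few bits has mostly been studied with a fusion center. Han and Kobayashi [7] and Shalaby and Papamarcou [8] found error exponents under zero-rate compression, and Watanabe [9] obtained second-order results. These works allow dependent observations, which we do not. Losses of the order of the squared step size are familiar from fine quantization of single samples [10]. Tay *et al.* [11] and Kanoria and Montanari [12] study one-way aggregation on trees as the number of sensors grows. Ling and Scarlett [13] give max-flow bounds for conveying a message over noisy links. To our knowledge, matching bounds on the price were not known for interactive protocols on general networks.

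Several of our tools are borrowed. Aggregation along a packing of trees is used in network function computation [14], [15]. Partition bounds are matched by tree packings in secret key generation [16]. The packing theorem we need is due to Frank [17]. The product structure of transcripts, and counting boundary inputs against it, are standard in communication complexity [18].

Those results do not settle our problem, because a detector outputs one bit and is allowed to err. Testing equality on a graph can be cheaper than any tree protocol [19]. With randomization and constant error, comparing a sum with a threshold takes exponentially fewer bits than computing it [20]. Our converse shows that neither saving is available in detection.

### C. Paper Organization

Section II formulates the problem. Section III presents the protocol and the main results, and Section IV gives examples. Section V treats real-time operation, other link models and multiple hypotheses. Section VI concludes. Complete proofs are in the appendix.

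## II. Problem Formulation and Preliminaries

### A. Problem Formulation

Let $G=([n],\mathcal E)$ be a directed graph with $n\ge2$. Information travels in the direction of the links.

**Assumption 1.** $G$ is strongly connected.

Under hypothesis $\mathcal H_\theta$, $\theta\in\{0,1\}$, node $i$ observes $t$ samples with law $P_{i,\theta}$. All samples are independent. We write $P_\theta$ and $\mathsf E_\theta$ for probability and expectation under $\mathcal H_\theta$.

**Assumption 2.** For every $i$, the laws $P_{i,0}$ and $P_{i,1}$ are distinct and mutually absolutely continuous. The log-likelihood ratio $L_i=\log(dP_{i,1}/dP_{i,0})$ satisfies $\mathsf E_0e^{sL_i}<\infty$ for all $s$ in an open interval containing $[0,1]$.

This covers bounded log-likelihood ratios, lattice or not, and Gaussian mean shifts.

**Definition 1 (Protocol).** A protocol has finitely many rounds. In each round, every node places a symbol on each outgoing link, with silence counted as a symbol. The symbol is a function of the node's samples, the symbols it has received, and common randomness independent of the samples. The *record* of a link is the whole sequence of symbols that it carries.

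The protocol meets the nonnegative integer budgets $B=(B_e)_{e\in\mathcal E}$ if, for every value of the randomness, the record of each link $e$ takes at most $2^{B_e}$ values. At the end, a designated node decides.

Private randomness is a special case of common randomness. Our results do not depend on which node is designated.

**Definition 2 (Price of Decentralization).** Let $\alpha$ and $\beta$ be the type-I and type-II error probabilities.

- Let $\mathsf P_{\rm e}^*$ be the infimum of $(\alpha+\beta)/2$ over protocols that meet the budgets.
- For a fixed $\epsilon\in(0,1)$, let $\beta^*$ be the infimum of $\beta$ over such protocols with $\alpha\le\epsilon$.

Let $\mathsf P_{\rm e,cen}$ and $\beta_{\rm cen}$ be the corresponding centralized optima. The prices are
$$
\Pi_{\rm B}=\frac{\mathsf P_{\rm e}^*}{\mathsf P_{\rm e,cen}},\qquad \Pi_{\rm NP}=\frac{\beta^*}{\beta_{\rm cen}}.
$$

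A different fixed prior changes $\Pi_{\rm B}$ by at most a constant factor.

Let $S_i$ be the sum of the $t$ log-likelihood ratios at node $i$, and let $S=\sum_iS_i$. Put $\psi(s)=-\sum_i\log\mathsf E_0e^{sL_i}$. The tilted law $Q_s$ is the product law determined by
$$
dP_0=e^{-t\psi(s)-sS}\,dQ_s,\qquad dP_1=e^{-t\psi(s)+(1-s)S}\,dQ_s. \tag{1}
$$
The Chernoff information is $\mathrm{CI}=\psi(s^*)$, where $s^*\in(0,1)$ maximizes $\psi$. Under $Q_{s^*}$, the sum $S$ has mean zero.

The letters $c$ and $C$ denote positive constants that may change between occurrences. All constants depend only on $G$, the observation laws and $\epsilon$. They never depend on $t$ or $B$.

### B. Tree Packing

For $U\subseteq[n]$, let $B^+(U)$ be the total budget of the links leaving $U$.

**Definition 3 (Packing Number).** Let
$$
\kappa=\kappa(B)=\min\frac1{p-1}\sum_{a=1}^pB^+(V_a),\qquad \Delta=2^{-\kappa}\sqrt t. \tag{2}
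$$
The minimum is over $p\ge2$ and disjoint nonempty sets $V_1,\dots,V_p\subseteq[n]$. The sets need not cover $[n]$.

Each $V_a$ has an outgoing link, and each link leaves at most one $V_a$. Therefore
$$
\kappa(B)\ge\min_eB_e,\qquad \kappa(B-x\mathbf 1)\ge\kappa(B)-|\mathcal E|x\quad(0\le x\le\min_eB_e). \tag{3}
$$

An *in-tree* is a spanning tree whose links all point toward its root.

**Lemma 1 (Frank [17]).** Let $k$ be a nonnegative integer. There are $k$ in-trees that together use each link $e$ at most $B_e$ times if and only if $k\le\kappa(B)$. The roots are arbitrary, and trees may be repeated.

The upper bounds use one more assumption, in which $B_0$ is a sufficiently large constant.

**Assumption 3.** Every link has $B_e\ge B_0\log_2(2+\kappa)$.

For example, it holds for $B_e=\lfloor br_e\rfloor$ with fixed $r_e>0$ and all large $b$.

## III. Main Results

### A. The Digit-Splitting Protocol

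The protocol has four parameters: a tilt $s$, a radius $R>0$, a top scale $j^*$ and a threshold $y$. Node $i$ works with $Z_i=S_i-\mathsf E_{Q_s}S_i$.

1. **Scale.** The nodes find the least $j\ge0$ with $\max_i|Z_i|\le2^jR$. If $j>j^*$, they declare an *overflow* and decide $\mathcal H_1$.
2. **Rounding.** Each node represents $Z_i$ by an integer with $\kappa-O(\log(j+2))$ binary digits. These integers define an estimate $\hat S$ of $S$, which no single node needs to know.
3. **Digit sums.** The digits are divided into blocks, one for each tree in a packing of in-trees. Each block is summed along its own tree.
4. **Carries.** The roots pass carries to one another, starting from the least significant block. The last root learns whether $\hat S>y$ and announces the answer. All nodes decide $\mathcal H_1$ exactly when $\hat S>y$.

**Lemma 2 (Accuracy of the Protocol).** There is a constant $a_0$, depending only on $G$, with the following property. If $B_e\ge a_0\log_2(j^*+3)$ for all $e$, the protocol meets the budgets and uses at most $a_0$ rounds. At scale $j\le j^*$,
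$$
S\le\hat S\le S+\eta_j,\qquad \eta_j=a_0\,2^j(j+2)^{a_0}R\,2^{-\kappa}. \tag{4}
$$

The full specification and the proof are in Appendix B.

### B. The Price of Decentralization

**Theorem 1 (The Price in the Bayes Setting).** Suppose that Assumptions 1 and 2 hold. There are constants $c,C,t_0$ such that, for all $t\ge t_0$ and all budgets,
$$
\log\Pi_{\rm B}\ge c\Delta^2-C.
$$
If Assumption 3 also holds, then
$$
\log\Pi_{\rm B}\le C(\Delta+\Delta^2)+e^{-t}.
$$

*Sketch of proof.* Errors come from local sums near their tilted means. Moving a distance $R$ from these means costs about $R^2/t$ in log-probability. Within that distance, the decision boundary for $p$ groups of nodes has about $R^{p-1}$ unit cells. There are only about $2^{(p-1)\kappa}$ transcripts, so a typical transcript crosses the boundary by a distance of order $R2^{-\kappa}$. Taking $R$ to be a small multiple of $t2^{-\kappa}$ gives the lower bound. The protocol attains the same balance. Details are in Appendix D.

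**Theorem 2 (The Price in the Neyman–Pearson Problem).** Suppose that Assumptions 1 and 2 hold. There are constants $c,C,t_0$ such that, for all $t\ge t_0$ and all budgets,
$$
\log\Pi_{\rm NP}\ge c\Delta-C.
$$
If Assumption 3 also holds, then
$$
\log\Pi_{\rm NP}\le C(1+\Delta).
$$

*Sketch of proof.* The type-I constraint fixes the relevant distance at $R\asymp\sqrt t$, so the resolution is $\Delta$. An accepting transcript that reaches beyond the centralized threshold increases $\beta$. A protocol that avoids this by rejecting more often must recover the lost type-I probability by accepting beyond the threshold elsewhere. Either choice costs a factor $e^{c\Delta}$. Details are in Appendix E.

### C. First-Order and Higher-Order Consequences

**Corollary 1 (Fixed Budgets).** Under Assumptions 1–3, keep $B$ fixed and let $t\to\infty$. Then
$$
\mathrm{CI}-C4^{-\kappa}\le\liminf\frac{-\log\mathsf P^*_{\rm e}}t\le\limsup\frac{-\log\mathsf P^*_{\rm e}}t\le\mathrm{CI}-c4^{-\kappa}.
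$$
In the Neyman–Pearson problem, the centralized exponent is attained, and the second-order term loses $\Theta(2^{-\kappa})\sqrt t$.

*Proof.* Divide the bounds of Theorem 1 by $t$, and those of Theorem 2 by $\sqrt t$. ∎

Thus no finite amount of interaction attains the Chernoff information.

**Corollary 2 (Budgets Needed for a Constant Price).** Under Assumptions 1–3, either price stays bounded as $t\to\infty$ if and only if
$$
\kappa\ge\tfrac12\log_2t-O(1).
$$
In particular, let $B_e=\lfloor r_e\log_2t\rfloor$ with all $r_e>0$, and define $\kappa(r)$ by (2).

- If $\kappa(r)<\frac12$, then $\log\Pi_{\rm B}=\Theta(t^{1-2\kappa(r)})$ and $\log\Pi_{\rm NP}=\Theta(t^{1/2-\kappa(r)})$.
- If $\kappa(r)\ge\frac12$, both prices are bounded.
- If $\kappa(r)>\frac12$, then $\Pi_{\rm B}\to1$.

*Proof.* Each price is bounded exactly when $\Delta$ is bounded. For the stated budgets, $\kappa(B)=\kappa(r)\log_2t+O(1)$, so $\Delta\asymp t^{1/2-\kappa(r)}$. ∎

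The positive rates that permit a constant price are therefore exactly those satisfying
$$
\sum_{a=1}^pr^+(V_a)\ge\frac{p-1}2
$$
for all disjoint nonempty $V_1,\dots,V_p$.

## IV. Examples

Let $n\ge3$, and give every directed link $b$ bits. The table compares $\kappa$ with two other quantities. One is the best packing whose trees share a root. The other is the cut-set value, obtained by allowing only $p=2$ in (2).

| Network | Common root | $\kappa$ | Cut-set value |
|---|---|---|---|
| Directed ring | $b$ | $\frac n{n-1}b$ | $2b$ |
| Two-way ring | $2b$ | $\frac{2n}{n-1}b$ | $4b$ |
| Two-way star | $b$ | $\frac{n-1}{n-2}b$ | $2b$ |
| Complete graph | $(n-1)b$ | $nb$ | $2(n-1)b$ |

For the rings and the complete graph, the minimum in (2) is attained by taking all singletons. Matching fractional packings use the directed spanning paths of each ring, and the $n$ inward stars of the complete graph, with equal weights.

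For the star, the minimizing sets are the leaves, and the center belongs to none of them. A matching packing gives weight $b/(n-2)$ to the in-tree rooted at each leaf.

For a concrete case, take a directed triangle. A constant price needs $\frac13\log_2t+O(1)$ bits per link. A single aggregation tree uses $\frac12\log_2t$ bits per link, while the cut-set bound only rules out fewer than $\frac14\log_2t$.

## V. Discussions and Extensions

### A. Real-Time Operation

In [1], sampling and communication share one clock. Such protocols are special cases of Definition 1, so the lower bounds apply to them.

For a known horizon $t$, our protocol can be run on the first $t-\lceil a_0\rceil$ samples during the remaining rounds. By (5) and (6) in Appendix A, omitting a fixed number of samples changes the centralized error probabilities by a bounded factor. Theorems 1 and 2 therefore hold in real time, with the Bayes upper bound replaced by $C(1+\Delta^2)$. A bounded delay penalty cannot be avoided in general [3].

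### B. Broadcast and Undirected Links

In social learning, a node sends one public message to all of its neighbors. It is then natural to give a budget $B_i$ to the public record of node $i$. Another common model has undirected links, with one budget for the joint record of both directions.

**Theorem 3 (Other Link Models).** Theorems 1 and 2 hold in the following models, with Assumption 3 imposed on the corresponding budgets.

1. For broadcast messages on a strongly connected graph,
$$
\kappa=\min_{U\subseteq[n],\ |U|\ge2}\frac1{|U|-1}\sum_{i\in U}B_i.
$$
2. For a connected undirected graph, $\kappa$ is the minimum, over partitions of $[n]$ into $p\ge2$ parts, of the total budget of the crossing links divided by $p-1$.

The proof is in Appendix F. In the broadcast model, the topology does not affect $\kappa$. With equal budgets, a constant price needs $\frac{n-1}{2n}\log_2t+O(1)$ bits per node on every strongly connected graph.

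### C. Multiple Hypothesis Testing

**Theorem 4 (Multiple Hypotheses).** Consider $M\ge2$ equally likely hypotheses, and let $\Pi_{\rm B}$ be the ratio of the optimal average error probabilities. Suppose that Assumptions 1 and 3 hold and that Assumption 2 holds for every pair of hypotheses. Then, for $t\ge t_0$,
$$
c\Delta^2-C\le\log\Pi_{\rm B}\le C(1+\Delta^2).
$$

*Sketch of proof.* A bounded number of bits leaves at most two candidates, except on an event of negligible probability. One precise comparison then suffices. Details are in Appendix G.

Thus the number of hypotheses affects the constants but not the coefficient of $\log t$ in the required budgets.

## VI. Conclusion

For a fixed network of informative nodes, the price of decentralization under bit budgets is governed by a tree-packing number. Digit splitting achieves it, and no interactive protocol improves the order of the log-price.

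Some questions remain. If some nodes are uninformative, the proofs of the lower bounds still apply when each $V_a$ in (2) is required to contain an informative node. We do not know whether that bound is tight. Our budgets are worst-case, and budgets on the expected number of bits pose a different problem. Finally, we have not tracked the dependence of the constants on the size of the network.

## Appendix

### A. Local Estimates

Fix $s\in\{0,s^*\}$ and write $Q=Q_s$. For a set of nodes $U$, put $Z_U=\sum_{i\in U}Z_i$. Throughout, $t$ is sufficiently large.

**Lemma 3.** There are constants $w\ge1$ and $c_0>0$ such that the following hold for every nonempty $U$.

(a) For every bounded interval $I$, $\;Q(Z_U\in I)\le C(1+|I|)/\sqrt t$.

(b) For $|x|\le c_0t$, $\;Q(x\le Z_U<x+w)\ge c\,t^{-1/2}e^{-Cx^2/t}$.

(c) For every $T>0$ there is $c_T>0$ such that $Q(|Z_U|\ge r)\le2e^{-c_Tr^2/t}$ for $0\le r\le Tt$.

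*Proof.* The variable $Z_U$ is a sum of $t$ i.i.d. centered, nondegenerate variables. Their log moment generating function $\phi$ is finite near zero. The Berry–Esseen theorem [21] bounds the distance between the distribution function of the standardized sum and the normal one by $C/\sqrt t$. This gives (a).

For (b), choose $u$ with $t\phi'(u)=x$. If $c_0$ is small, such a $u$ exists, with $|u|\le C|x|/t$ and $|u|\le1$. Tilt $Q$ by $e^{uZ_U-t\phi(u)}$. Under the new law, $Z_U$ has mean $x$. Uniformly in $x$, its increments have bounded third moments and variances bounded away from zero.

By Berry–Esseen, the new law gives $[x,x+w)$ probability at least $(cw-C)/\sqrt t$. This is at least $1/\sqrt t$ for a large constant $w$. On that event, the density of $Q$ relative to the new law is at least $e^{-|u|(|x|+w)}$, because $\phi\ge0$. This proves (b).

For (c), use $\phi(u)\le Cu^2$ near zero and apply Chernoff's bound with $|u|$ a small multiple of $r/t$. ∎

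By (1) with $s=s^*$,
$$
2\mathsf P_{\rm e,cen}=e^{-t\mathrm{CI}}\,\mathsf E_Q\min\{e^{-sS},e^{(1-s)S}\}.
$$
Summing (a) over unit intervals, and using (b) at zero, gives
$$
\mathsf P_{\rm e,cen}\asymp e^{-t\mathrm{CI}}/\sqrt t. \tag{5}
$$

Let $\gamma$ be the centralized Neyman–Pearson threshold, so that $P_0(S>\gamma)\le\epsilon\le P_0(S\ge\gamma)$. Berry–Esseen gives $\gamma=\mathsf E_0S+\zeta\sqrt t+O(1)$ for a constant $\zeta$. Since $dP_1=e^SdP_0$, parts (a) and (b) with $s=0$ give
$$
P_1(S\le x)\le Ce^x/\sqrt t\ \ \text{for all }x,\qquad \beta_{\rm cen}\asymp e^\gamma/\sqrt t. \tag{6}
$$

Finally, for any node $i$, condition on all nodes except one node $i'\ne i$, and apply (a) to $i'$. We obtain
$$
Q(S\in I,\ |Z_i|>r)\le C(1+|I|)\,t^{-1/2}\,Q(|Z_i|>r). \tag{7}
$$

### B. Proof of Lemma 2

*Scale.* Each node computes its own scale, truncated at $j^*+1$. For $n$ rounds, every node sends on every outgoing link the largest scale it has seen. After $n-1$ rounds all nodes know the maximum $j$, and in round $n$ every link carries it.

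A prefix-free code represents $j'$ with at most $2\log_2(j'+1)+1$ bits. This stage therefore uses at most $3n\log_2(j+2)$ bits per link. From now on, suppose $j\le j^*$.

*Packing.* Put $d=2|\mathcal E|\lceil\log_2(n+1)\rceil+1$ and
$$
B'_e=B_e-\lceil3n\log_2(j+2)\rceil-d.
$$
These numbers are nonnegative when $a_0$ is large.

Consider the linear program that assigns nonnegative weights to in-trees, with load at most $B'_e$ on each link, and maximizes the total weight. By Lemma 1, its value is at least $\lfloor\kappa(B')\rfloor$. A basic optimal solution has at most $|\mathcal E|$ positive weights. Rounding them down loses at most $|\mathcal E|$.

By (3), there is consequently a constant $a_1=a_1(G)$ with the following property. For
$$
k=\max\{0,\lfloor\kappa-a_1\log_2(j+2)\rfloor\},
$$
there are at most $|\mathcal E|$ in-trees, with positive integer weights $k_1,k_2,\dots$ summing to $k$, whose load on each link is at most $B_e'$.

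*Rounding.* Let $q=2^{j+1-k}R$. Node $i$ sets
$$
z_i=\min\{2^k-1,\ \lfloor(Z_i+2^jR)/q\rfloor\},\qquad \hat Z_i=-2^jR+q(z_i+1).
$$
Then $Z_i\le\hat Z_i\le Z_i+q$. Define $\hat S=\mathsf E_QS+\sum_i\hat Z_i$. Since $2^{-k}\le2(j+2)^{a_1}2^{-\kappa}$, we obtain (4).

*Comparison.* The condition $\hat S>y$ is equivalent to $\sum_{i=1}^nz_i\ge h$ for a publicly known integer $h$. If $k=0$, the answer is already known. Otherwise, choose $z_0\in\{0,\dots,2^k-1\}$ so that $h+z_0=h'2^k$ for an integer $h'$. The condition becomes
$$
\Big\lfloor2^{-k}\sum_{i=0}^nz_i\Big\rfloor\ge h'. \tag{8}
$$

Split every $z_i$ into digit blocks of lengths $k_1,k_2,\dots$, starting with the least significant digits. Along tree $a$, each node forwards the sum of the $a$-th blocks in its subtree. This takes $k_a+\lceil\log_2n\rceil$ bits on each link of the tree.

The root of tree $a$ adds the $a$-th block of $z_0$ and the carry from root $a-1$. The first carry is zero. It divides the result by $2^{k_a}$, rounds down, and sends this new carry to root $a+1$ along a simple path. By induction, every carry is at most $n$.

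The last carry is the left side of (8). The last root announces the outcome using at most one bit per link.

The digit sums, carries and announcement use at most $B'_e+d$ bits on link $e$, so the total is at most $B_e$. The value of $j$ appears on every link and determines the timing and length of all later messages. The records of a link thus correspond to a prefix-free set of strings of length at most $B_e$. There are at most $2^{B_e}$ of them. The number of rounds is at most $(|\mathcal E|+3)n$. ∎

### C. Product Sets Near the Decision Boundary

Choose $V_1,\dots,V_p$ attaining the minimum in (2), and let $V_0$ be the remaining set of nodes, possibly empty. Let $x_a$ denote the samples in $V_a$. Let $\omega$ consist of $x_0$ and the common randomness.

**Lemma 4.** For fixed $\omega$, the space of $(x_1,\dots,x_p)$ can be partitioned into at most $2^{1+(p-1)\kappa}$ product sets, on each of which the decision is constant.

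*Proof.* Let $\tau$ list the records of all links that leave one of $V_1,\dots,V_p$. It takes at most $2^{(p-1)\kappa}$ values. Every link entering $V_0$ appears in $\tau$. By induction over rounds, $\omega$ and $\tau$ therefore determine everything sent by nodes of $V_0$. Hence they determine all records entering each $V_a$.

Let $A_a(\tau)$ be the set of $x_a$ for which the nodes of $V_a$, given these incoming records, produce the outgoing records specified by $\tau$. Another induction over rounds shows that the execution produces $\tau$ exactly when $x_a\in A_a(\tau)$ for every $a$.

Given $\omega$ and $\tau$, the decision depends on at most one $x_a$. Splitting that factor according to the decision at most doubles the number of sets. ∎

**Lemma 5.** Fix $\lambda\ne0$ and $p\ge2$. Let $f_1,\dots,f_p:\mathbb Z\to[0,1]$ have finite support, and let $\ell\in\mathbb Z$. Put
$$
g=\sum_{m_1+\dots+m_p=\ell}\ \prod_af_a(m_a),\qquad
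W=e^{-\lambda\ell}\prod_a\sum_{m\in\mathbb Z}f_a(m)e^{\lambda m}.
$$
Then $W\ge c\,g\exp\big(c\,g^{1/(p-1)}\big)$, where $c>0$ depends only on $\lambda$ and $p$.

*Proof.* By reflection and translation, we may assume $\lambda>0$ and $\ell=0$. We may also assume $g>0$. Define $v_a$ by $e^{\lambda v_a}=\sum_mf_a(m)e^{\lambda m}$, and put $v=\sum_av_a=\lambda^{-1}\log W$. Then
$$
f_a(m)\le e^{-\lambda(m-v_a)_+}.
$$

Consider an integer vector with $\sum_am_a=0$, and put $u=\sum_a(m_a-v_a)_+$. Its contribution to $g$ is at most $e^{-\lambda u}$. The negative parts of the numbers $m_a-v_a$ sum to $u+v$.

If $r\le u<r+1$ for an integer $r\ge0$, each $m_a-v_a$ thus lies between $-(r+1+v_+)$ and $r+1$. The first $p-1$ coordinates determine the last, so there are at most $(2r+3+v_+)^{p-1}$ such vectors. It follows that
$$
g\le\sum_{r\ge0}e^{-\lambda r}(2r+3+v_+)^{p-1}\le C(1+v_+)^{p-1}.
$$

For $g$ above a constant, this gives $W\ge\exp(c'g^{1/(p-1)})$, which implies the claim. For smaller $g$, use $W\ge g$, which follows by expanding the product that defines $W$. ∎

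For $a=1,\dots,p$, put $m_a=\lfloor Z_{V_a}/w\rfloor$, and let $Z'=\sum_{a=1}^pZ_{V_a}$. Take integers $N$ and $\ell$ with
$$
\sqrt t\le N\le c_0t/w,\qquad |\ell|\le N/2. \tag{9}
$$
Define the *layer*
$$
\mathcal L_\ell=\Big\{\mathbf k\in\mathbb Z^p:\ \max_a|k_a|\le N,\ \sum_ak_a=\ell\Big\}.
$$
Choosing the first $p-1$ coordinates in $[-N/(2p),N/(2p)]$ shows that $|\mathcal L_\ell|\ge(N/(2p))^{p-1}$.

For an event $F$ depending on $(x_1,\dots,x_p)$, let
$$
g(F)=\sum_{\mathbf k\in\mathcal L_\ell}Q(F\mid\mathbf m=\mathbf k).
$$
Call $F$ *dense on layer $\ell$* if $g(F)\ge|\mathcal L_\ell|/2$. On each layer, either $F$ or its complement is dense.

**Lemma 6.** Fix $\lambda\ne0$. Suppose that (9) holds and that $F$ is dense on layer $\ell$. Then
$$
Q(F,\ \mathbf m\in\mathcal L_\ell)\ge c\,t^{-1/2}e^{-CN^2/t}. \tag{10}
$$
If $F$ is also a disjoint union of at most $K=2^{1+(p-1)\kappa}$ product sets, then
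$$
\mathsf E_Q\big[e^{\lambda(Z'-w\ell)}\mathbf 1_F\big]\ge c\,t^{-1/2}\exp\big(cN2^{-\kappa}-CN^2/t\big). \tag{11}
$$

*Proof.* By Lemma 3(b), every vector in $[-N,N]^p\cap\mathbb Z^p$ is taken by $\mathbf m$ with probability at least
$$
q=c\,t^{-p/2}e^{-CN^2/t}.
$$
Since $N\ge\sqrt t$, we have $q|\mathcal L_\ell|\ge ct^{-1/2}e^{-CN^2/t}$. This proves (10).

For a product set $A=\prod_aA_a$, apply Lemma 5 with parameter $\lambda w$ and
$$
f_a(k)=Q(A_a\mid m_a=k)\,\mathbf 1\{|k|\le N\}.
$$
By independence, the number $g$ in that lemma equals $g(A)$. Moreover,
$$
\mathsf E_Q\big[e^{\lambda(Z'-w\ell)}\mathbf 1_A\big]\ge e^{-p|\lambda|w}\,q\,W
\ge c\,q\,g(A)\exp\big(c\,g(A)^{1/(p-1)}\big).
$$

The sets with $g(A)<|\mathcal L_\ell|/(4K)$ contribute at most $|\mathcal L_\ell|/4$ to $g(F)$. The other sets therefore contribute at least $|\mathcal L_\ell|/4$. Each of them satisfies
$$
g(A)^{1/(p-1)}\ge\big(|\mathcal L_\ell|/(4K)\big)^{1/(p-1)}\ge cN2^{-\kappa}.
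$$
Summing over these sets proves (11). ∎

By Chebyshev's inequality, there is a constant $A_0$ such that $Q(|Z_{V_0}|\le A_0\sqrt t)\ge\frac12$. Call $\omega$ *central* when this inequality on $Z_{V_0}$ holds.

### D. Proof of Theorem 1

Throughout this proof, $s=s^*$.

*Lower bound.* Let $F_\theta$ be the event that the protocol decides $\mathcal H_\theta$. By (1),
$$
\alpha+\beta=e^{-t\mathrm{CI}}\,\mathsf E_Q\big[e^{-sS}\mathbf 1_{F_1}+e^{(1-s)S}\mathbf 1_{F_0}\big]. \tag{12}
$$

Fix a central $\omega$. For a small constant $\delta>0$, put
$$
\ell=\lfloor-Z_{V_0}/w\rfloor,\qquad N=\big\lceil(2A_0+2)\sqrt t+\delta t2^{-\kappa}\big\rceil.
$$
Then (9) holds. Since $\mathsf E_QS=0$, the difference between $S$ and $Z'-w\ell$ is at most $w$ in absolute value.

One of $F_0$ and $F_1$ is dense on layer $\ell$. By Lemma 4, we may apply (11) to it, with $\lambda=1-s$ or $\lambda=-s$ respectively. Given $\omega$, the expectation in (12) is thus at least
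$$
c\,t^{-1/2}\exp\big(cN2^{-\kappa}-CN^2/t\big).
$$

Now $N2^{-\kappa}\ge\delta\Delta^2$ and $N^2/t\le2\delta^2\Delta^2+C$. The constants in (11) do not depend on $\delta$. For sufficiently small $\delta$, the last display is therefore at least $ct^{-1/2}e^{c\Delta^2}$. Average over central $\omega$ and divide by (5). This proves the lower bound.

*Upper bound.* Each $L_i$ has a finite moment generating function near zero under both hypotheses. By Chernoff's bound, we can choose a constant $T\ge1$ such that
$$
P_\theta\big(\max_i|Z_i|>Tt\big)\le e^{-(\mathrm{CI}+2)t},\qquad\theta=0,1. \tag{13}
$$

Run the protocol with $y=0$ and $R=\Lambda\sqrt t$, where $\Lambda=A_1(1+\Delta)$ and $A_1\ge1$ is a large constant. Let $j^*$ be the least $j\ge0$ with $2^jR\ge Tt$. Since $R\ge t2^{-\kappa}$, we have $j^*\le\kappa+\log_2T+1$. Assumption 3 therefore allows us to use Lemma 2.

By (4), there is a constant $A_2$, independent of $A_1$, such that
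$$
\eta_j\le4^j\eta,\qquad\text{where }\eta=A_2\Lambda\Delta.
$$

At scale $j$, the decision can differ from the centralized decision only if $|S|\le\eta_j$. On that event, (1) gives
$$
|dP_0-dP_1|\le e^{-t\mathrm{CI}}\eta_je^{\eta_j}\,dQ.
$$

For $1\le j\le j^*$, scale $j$ requires $|Z_i|>2^{j-1}R$ for some $i$, and $2^{j-1}R<Tt$. By Lemma 3 and (7),
$$
Q(\text{scale }j,\ |S|\le\eta_j)\le C(1+\eta_j)\,t^{-1/2}\pi_j,
$$
where $\pi_0=1$ and $\pi_j=\exp(-c_T4^{j-1}\Lambda^2)$ for $j\ge1$.

Combine these bounds with (5) and (13), and use $1+\eta_j\le e^{\eta_j}$. For large $t$,
$$
\Pi_{\rm B}\le1+C\sum_{j=0}^{j^*}4^j\eta\,e^{2\cdot4^j\eta}\,\pi_j+e^{-t}.
$$

Choose $A_1\ge16A_2/c_T$. Since $\Delta\le\Lambda/A_1$, this gives $2\eta\le c_T\Lambda^2/8$. The terms with $j\ge1$ then sum to at most
$$
\eta\sum_{j\ge1}4^je^{-c_T4^j\Lambda^2/8}\le C\eta.
$$
Hence $\Pi_{\rm B}\le1+C\eta e^{2\eta}+e^{-t}\le e^{C\eta}+e^{-t}$. Finally, $\eta\le C(\Delta+\Delta^2)$, which proves the upper bound. ∎

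### E. Proof of Theorem 2

Here $s=0$, so $Q=P_0$. We say that a protocol *accepts* when it decides $\mathcal H_0$. Put $z=\gamma-\mathsf E_0S$, and recall that $|z|\le C\sqrt t$.

*Lower bound.* Since $\Pi_{\rm NP}\ge1$, we may assume that $\Delta$ exceeds any chosen constant. Consider a protocol with $\alpha\le\epsilon$.

Let $J=\lceil\delta\Delta\rceil$, where $\delta\in(0,1]$ will be small. For central $\omega$, put
$$
\ell_0=\lfloor(z-Z_{V_0})/w\rfloor-p,
$$
and consider the $J$ layers with $\ell_0-J<\ell\le\ell_0$. Since $\Delta\le\sqrt t$, all of them satisfy (9) with $N=\lceil A_3\sqrt t\rceil$, for a constant $A_3\ge1$ independent of $\delta$.

On each of these layers, $Z'<w(\ell+p)\le z-Z_{V_0}$, so $S<\gamma$. For each of these values of $\ell$, we also have the pointwise inequality
$$
S\ge\gamma-w(J+p+1)+(Z'-w\ell). \tag{14}
$$

For each central $\omega$, either acceptance is dense on one of the $J$ layers, or rejection is dense on all of them. At least one of these alternatives occurs on a set of $\omega$ of probability $\frac14$ or more.

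Suppose that this is true of the first alternative. Apply Lemma 4 and (11) with $\lambda=1$, and use (14). Since $N2^{-\kappa}\ge\Delta$ and $N^2/t\le C$,
$$
\beta=\mathsf E_0\big[e^S\mathbf 1_{\rm accept}\big]\ge c\,t^{-1/2}\exp(\gamma-wJ+c\Delta).
$$
For small $\delta$, this is at least $ct^{-1/2}e^{\gamma+c\Delta}$.

Suppose instead that it is true of the second alternative. The layers are disjoint, so (10) gives
$$
P_0(\text{reject},\ S<\gamma)\ge c_1\Delta/\sqrt t
$$
for a constant $c_1>0$. Since $P_0(\text{reject})\le\epsilon\le P_0(S\ge\gamma)$, it follows that
$$
P_0(\text{accept},\ S\ge\gamma)\ge c_1\Delta/\sqrt t.
$$

By Lemma 3(a), the event $\{\gamma\le S<\gamma+c_2\Delta\}$ has at most half this probability when $c_2$ is small and $\Delta$ is large. Therefore
$$
\beta\ge e^{\gamma+c_2\Delta}\,\frac{c_1\Delta}{2\sqrt t}.
$$
In both cases, (6) gives the lower bound.

*Upper bound.* Run the protocol with $R=\sqrt t$, $j^*=\lceil\kappa\rceil$ and $y=\gamma+u$, where $u>0$ is chosen below. Lemma 2 applies by Assumption 3.

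Acceptance implies $S\le\hat S\le\gamma+u$. By (6),
$$
\beta\le Ce^u\beta_{\rm cen}. \tag{15}
$$

Chebyshev's inequality gives $P_0(|Z_i|>2^j\sqrt t)\le C4^{-j}$. Overflow thus has probability at most $C4^{-\kappa}\le C\Delta/\sqrt t$.

At scale $j$, a rejection with $S\le y$ requires $y-\eta_j<S\le y$. By Lemma 3(a), (4) and (7), these rejections have total probability at most
$$
\frac C{\sqrt t}\sum_{j\ge0}4^{-j}\big(1+2^j(j+2)^{a_0}\Delta\big)\le\frac{C(1+\Delta)}{\sqrt t}.
$$

For $u\le\sqrt t$, Lemma 3(b) gives $P_0(\gamma<S\le\gamma+u)\ge c(u/w-2)/\sqrt t$. Consequently,
$$
\alpha\le\epsilon-\frac{c(u/w-2)}{\sqrt t}+\frac{C(1+\Delta)}{\sqrt t}.
$$

Taking $u=A_4(1+\Delta)$ with a large constant $A_4$ gives $\alpha\le\epsilon$. The requirement $u\le\sqrt t$ holds once $t$ and $B_0$ are large, because $\Delta/\sqrt t=2^{-\kappa}$ and $\kappa\ge B_0$ by (3). Now (15) proves the upper bound. ∎

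### F. Proof of Theorem 3

The link model enters the preceding proofs only through (3), Lemma 4 and the packing step of Lemma 2. The analogues of (3) are immediate in both models, with a different constant in the second inequality.

*Broadcast messages.* Let $U$ attain the stated minimum, and take $V_1,\dots,V_p$ to be its singletons. All links leaving a node carry the same record. Thus $\tau$ has at most $2^{\sum_{i\in U}B_i}=2^{(p-1)\kappa}$ values, and Lemma 4 follows as before.

For the protocol, let $B'$ be the budgets after subtracting the overhead, and let $k\le\kappa(B')$ be a positive integer. Then
$$
\sum_i(k-B_i')_+\le k.
$$
This is immediate if at most one summand is positive. Otherwise it is the definition of $\kappa(B')$ applied to the set of positive summands.

Choose integers $k_i\ge(k-B'_i)_+$ summing to $k$. Give weight $k_i$ to any in-tree rooted at $i$. Node $i$ sends one partial sum in every tree except its own. Apart from overhead, it sends $k-k_i\le B'_i$ bits, as required.

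*Undirected links.* Use a minimizing partition, with $V_0=\emptyset$, and let $\tau$ list the joint records of the crossing links. Lemma 4 follows as before.

For the packing, use the theorem of Nash-Williams and Tutte [22], [23]. It states that a multigraph has $k$ edge-disjoint spanning trees if and only if every partition into $p$ parts has at least $k(p-1)$ crossing edges. Orient the trees toward any node. Sending the overhead in both directions changes only the constants. ∎

### G. Proof of Theorem 4

Let $\mathrm{CI}_*$ be the smallest pairwise Chernoff information. By (5) and a union bound, the centralized error probability has order $e^{-t\mathrm{CI}_*}/\sqrt t$. Any protocol gives a binary protocol for a minimizing pair. Theorem 1 therefore gives the lower bound.

For the upper bound, take any three distinct hypotheses, and let $p_0,p_1,p_2$ be their densities for one sample at every node. On the probability simplex, define
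$$
f(u_0,u_1,u_2)=-\log\int p_0^{u_0}p_1^{u_1}p_2^{u_2}.
$$
This function is continuous and concave, and it is analytic in the interior. It vanishes at the vertices.

We claim that $\max f>\mathrm{CI}_*$. On each edge, $f$ reaches a value of at least $\mathrm{CI}_*$ at an interior point of that edge. If the claim failed, these three points would be global maximizers. By concavity, $f$ would be constant on the triangle that they span. It would then be constant on the whole simplex, which contradicts $\mathrm{CI}_*>0$.

Choose $\delta>0$ so that $\max f-3\delta>\mathrm{CI}_*$ for every triple. In a preliminary stage, each node rounds all of its pairwise log-likelihood sums to multiples of $\delta t/n$. It reports an overflow instead if one of them exceeds $Tt$ in absolute value. All reports are flooded over every link, at a cost of a bounded number of bits.

For large $T$, overflow has exponent greater than $\mathrm{CI}_*$ under every hypothesis. Without overflow, all nodes know each total pairwise log-likelihood ratio to within $\delta t$. They retain a hypothesis if its estimated log-likelihood ratio against every other hypothesis is at least $-2\delta t$.

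The true hypothesis is discarded only if another exceeds it in log-likelihood by more than $\delta t$. By Chernoff's bound, this event has exponent greater than $\mathrm{CI}_*$.

If two false hypotheses are retained, each has log-likelihood ratio at least $-3\delta t$ against the true one. Chernoff's bound, with weights that maximize $f$, bounds this probability by $e^{-t(\max f-3\delta)}$. This exponent also exceeds $\mathrm{CI}_*$.

Outside these events, the true hypothesis is retained together with at most one other. If one hypothesis remains, the nodes output it. If two remain, they run the binary protocol for that pair with the remaining budgets. By (3), this changes $\Delta$ by a bounded factor. Theorem 1 and a union bound over pairs give an error probability of at most
$$
e^{C(1+\Delta^2)}\,e^{-t\mathrm{CI}_*}/\sqrt t,
$$
which completes the proof. ∎
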